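\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Berk{\mathsf{P}^1}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\p{\mathfrak{p}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Quadratic rational functions with an automorphism]{Finite index theorems for quadratic rational functions with an automorphism}
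\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi(x)=k(x^2+1)/x$ be defined over a number field $K$ and have infinite critical orbits. Jones and Manes conjectured that the Galois group of the tree of preimages of $0$ has finite index in the centralizer of $x\mapsto -x$. We prove this over every number field when the multiplier $1/k$ at infinity is not an algebraic integer, and in that case we obtain a finite index theorem at every strictly preperiodic basepoint. We also prove the conjecture for all $k$ when $K$ is totally real or CM. The main step is an eventual stability theorem, which combines the action of a decomposition group on a non-archimedean Julia set with equidistribution of Galois orbits.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and $k\in K^*$, and put
\[
\phi(x)=k(x^2+1)/x .
\]
Up to conjugacy over $\overline K$, these are the quadratic rational functions with a non-trivial automorphism. For $\alpha\in K$ the sets $\phi^{-n}(\alpha)$ are the levels of a rooted tree $T_\alpha$, on which $\Gal(\overline K/K)$ acts. Write $G_\infty\subseteq\Aut(T_\alpha)$ for the image of this \emph{arboreal Galois representation}. If $\alpha=0$, the automorphism $x\mapsto-x$ also acts on the tree, and $G_\infty$ lies in its centralizer $C_\infty$. If $\alpha\ne0$, we put $C_\infty=\Aut(T_\alpha)$.

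Serre's open image theorem for elliptic curves suggests that $G_\infty$ should fill out most of $C_\infty$. One has to set aside the \emph{post-critically finite} maps, whose critical points all have finite orbits.

\begin{conjecture}[{Jones--Manes \cite[Conjecture 1.3]{JM}}]\label{conj}
If $\phi$ is not post-critically finite and $\alpha=0$, then $[C_\infty:G_\infty]<\infty$.
\end{conjecture}

Jones and Manes prove this when $-1$ is not a square in $K$ and no term of a sequence $\pm\delta_2,\pm\delta_3,\dots$ attached to the critical orbit is a square. They verify that hypothesis by congruences, for a congruence class of $k$ in each field of odd degree and for many $k\in\Q$ \cite[Theorems 1.5, 1.6, 1.8]{JM}. For results on other families of quadratic rational functions, see \cite{JKL,GJ}.

Our first result puts no condition on the field or on any sequence of squares. Note that $1/k$ is the multiplier of the fixed point $\infty$. We call a point \emph{strictly preperiodic} if it has finite orbit and is not periodic; $0$ is an example.

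\begin{theorem}\label{main}
Suppose that $\phi$ is not post-critically finite and that $1/k$ is not an algebraic integer. Then $[C_\infty:G_\infty]<\infty$ for every strictly preperiodic $\alpha\in K$. In particular, Conjecture~\ref{conj} holds for $\phi$.
\end{theorem}

One may compare this with the case of Serre's theorem in which the $j$-invariant is not integral, where a single prime of bad reduction also suffices \cite[Chapter IV, Appendix]{Serre}. Over a large class of fields we can remove the condition on $k$.

\begin{theorem}\label{cm}
Conjecture~\ref{conj} holds whenever $k^2$ lies in a CM field. Thus it holds for every $k\in K^*$ if $K$ is totally real or CM, and in particular if $K/\Q$ is abelian.
\end{theorem}

We do not prove Conjecture~\ref{conj} in full. The parameters not covered are the \emph{exceptional} ones of Definition~\ref{excdef}. For them $t=k^{-2}$ is an algebraic integer, and $t-4$ and $t^2+3t+4$ are units away from $2$. Such parameters exist.

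Jones and Manes also show that $G_\infty=C_\infty$ for $k\in\Q$ prime to a certain density zero set of primes, which contains $2$ and $5$ \cite[Theorem 1.7]{JM}. For integers we can add the following.

\begin{theorem}\label{max}
If $K=\Q$, $\alpha=0$, and $k$ is an integer not divisible by $4$, then $G_\infty=C_\infty$.
\end{theorem}

The obstacle in Conjecture~\ref{conj} is that the numerators of $\phi^n(x)-\alpha$ might have more and more irreducible factors. The pair $(\phi,\alpha)$ is called \emph{eventually stable} if the number of factors is bounded. Jones and Levy \cite{JL} conjectured this for all rational functions and non-periodic basepoints over number fields, and proved it when there is a prime of good, purely inseparable reduction. Some exceptions are needed in general \cite{TZ}. Theorems~\ref{main} and~\ref{cm} rest on the next result, which uses a prime of bad reduction.

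\begin{theorem}\label{stable}
If $1/k$ is not an algebraic integer, then $(\phi,\alpha)$ is eventually stable over $K$ for every $\alpha\in K$ that is not periodic.
\end{theorem}

Here is the idea of the proof. Take a finite place $v$ with $|k|_v<1$, and a backward orbit $(\beta_n)$ of $\alpha$. To each $\sigma\in\Gal(\overline K_v/K_v)$ we attach a set $H_\sigma$, which we call a hole, such that $\sigma$ fixes the terms of a backward orbit exactly until the orbit first enters $H_\sigma$. If some conjugate of $(\beta_n)$ first enters at time $n$, then $K(\beta_n)\neq K(\beta_{n-1})$. In Section~\ref{potential} we show that there are holes of arbitrarily small positive measure, and we give a relative form of the equidistribution theorem of Favre and Rivera-Letelier \cite{FRL}. In Section~\ref{stabsec} we deduce that $K(\beta_n)\ne K(\beta_{n-1})$ for a long run of consecutive $n$, and that such a run never ends. Section~\ref{special} treats CM fields, and Section~\ref{index} passes from eventual stability to finite index.

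\section{Preliminaries and notation}

The fibers of $\phi$ are the sets $\{x,1/x\}$, and
\begin{equation}\label{basic}
\phi(-x)=-\phi(x),\qquad \phi(x)-2k=k(x-1)^2/x .
\end{equation}
The critical points are $\pm1$, and we put $c_n=\phi^n(1)$. With $i=\sqrt{-1}$, we have $\pm i\mapsto0\mapsto\infty\mapsto\infty$.

A \emph{backward orbit} of $\alpha$ is a sequence $(\beta_n)_{n\ge0}$ with $\beta_0=\alpha$ and $\phi(\beta_n)=\beta_{n-1}$. Given one in $\overline K$, write
\[
[K(\beta_n):K]=2^{d_n}.
\]
We call $n\ge1$ \emph{active} if $d_n=d_{n-1}+1$. Otherwise $\beta_n\in K(\beta_{n-1})$. The canonical height satisfies $\hat h(\beta_n)=2^{-n}\hat h(\alpha)$. If $\alpha$ is not periodic, then the $\beta_n$ are distinct, so $d_n\to\infty$ by Northcott's theorem. We then let $n(d)$ be the least $n$ with $d_n=d$. The active levels are $n(1),n(2),\dots$.

\begin{lemma}\label{equiv}
The following are equivalent.
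\begin{enumerate}
\item $(\phi,\alpha)$ is eventually stable over $K$.
\item For each backward orbit of $\alpha$, the sequence $n-d_n$ is bounded.
\item There is $m$ such that for all $\gamma\in\phi^{-m}(\alpha)$ and $n\ge1$, the set $\phi^{-n}(\gamma)$ consists of $2^n$ points that are conjugate over $K(\gamma)$.
\end{enumerate}
In particular, eventual stability is unaffected by finite extensions of $K$.
\end{lemma}

\begin{proof}
The equivalence of (1) and (3) is part of \cite[Proposition 2.1]{JL}, and (3) clearly implies (2). Under (2), every backward orbit contains a vertex $\gamma$ with the property in (3). This property passes from a vertex to its preimages, so by K\"onig's lemma only finitely many vertices lack it.
\end{proof}

\section{Potential theory, mixing, and equidistribution}\label{potential}

In this section and the next, $v$ is a finite place of $K$ with $|k|=|k|_v<1$, and $\alpha\in K$ is not periodic. Implied constants may depend on $K,k,v,\alpha$. They never depend on the automorphism $\sigma$ introduced below.

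Let $\Berk$ be the Berkovich projective line over $\C_v$. Let $\|x,y\|$ be the spherical kernel, which extends the chordal distance, and put $\diam x=\|x,x\|$. Then $-\log\diam x$ is the hyperbolic distance from $x$ to the Gauss point. The \emph{classical} points, those of $\PP^1(\C_v)$, are the points of diameter zero. For classical $y$ and $0<r\le1$, let $y^r$ be the point of diameter $r$ between $y$ and the Gauss point, so that $\|x,y^r\|=\max(r,\|x,y\|)$.

Let $\mu$ be the equilibrium measure of $\phi$ on $\Berk$, and write
\[
\mu(\psi)=\int\psi\,d\mu,\qquad \cL\psi(y)=\frac12\sum_{\phi(x)=y}\psi(x),
\]
where preimages are counted with multiplicity. Put $\Lambda=\log|1/k|$. Computed from the lift $(X^2+Y^2,XY/k)$, the normalized Arakelov--Green function of $\phi$ is
\[
g(x,y)=-\log\|x,y\|+U(x)+U(y)-\Lambda,
\]
where
\[
U=\sum_{n\ge0}2^{-n-1}U_0\circ\phi^n,\qquad U_0(x)=\max\bigl(0,\Lambda-\bigl|\log|x|\bigr|\bigr).
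\]
We use the following standard facts; see \cite[Chapters 9, 10]{BR} and \cite[Sections 4, 6]{FRL}.
\begin{enumerate}
\item[(F1)] We have $\mu((\psi_1\circ\phi)\psi_2)=\mu(\psi_1\cL\psi_2)$. The support of $\mu$ is the Julia set, so it contains the repelling fixed point $\infty$ and all its iterated preimages.
\item[(F2)] We have $\mu(g(\cdot,y))=0$ and $\cL g(\cdot,y)=\frac12g(\cdot,\phi(y))$ for all $y$.
\item[(F3)] The form $\langle\nu,\nu'\rangle=\iint g\,d\nu\,d\nu'$ is positive semidefinite on signed measures supported at finitely many non-classical points.
\item[(F4)] We have $\|\phi(x),\phi(y)\|\ll\|x,y\|$, and $|U(x)-U(y)|\ll\|x,y\|^\kappa$ for some $\kappa>0$.
\item[(F5)] A rational function whose local degrees on $\Berk$ are at most $2$ is $2$-Lipschitz for the hyperbolic distance.
\end{enumerate}

We first show that most of the mass of $\mu$ lies very close to preimages of $\infty$. The reason is that the Lyapunov exponent is positive; compare \cite{FRL2}.

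\begin{lemma}\label{cover}
The number $\chi=U(2k)$ is positive. Put $r_n=e^{-n\chi/10}$ and
\[
Z_n=\{z\in\phi^{-n-1}(\infty): r_n\le|z|\le r_n^{-1},\ |z-1|\ge r_n,\ |z+1|\ge r_n\}.
\]
For every $A>0$, the discs $|x-z|\le r_n^4$ with $z\in Z_n$ cover $\Berk$ up to a set of measure $O_A(n^{-A})$. In particular, $\mu$-almost every point is classical.
\end{lemma}

\begin{proof}
If $x\in\C_v^*$ and $U_0(x)=0$, then $\log|\phi(x)|=\bigl|\log|x|\bigr|-\Lambda\ge0$. Hence $U_0$ is positive at some iterate of $2k$, and $\chi>0$.

Let $y$ be classical and $r\le1/e$. The function $\log\|x,y^{er}\|-\log\|x,y^r\|$ is non-negative, and equals $1$ where $\|x,y\|\le r$. By (F2) its integral is $U(y^{er})-U(y^r)$. So (F4) gives
\begin{equation}\label{mass}
\mu\{x:\|x,y\|\le r\}\ll r^\kappa .
\end{equation}
Thus the functions $g(\cdot,y)$, for classical $y$, are uniformly bounded in $L^q(\mu)$ for each $q<\infty$.

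Put $f(x)=\log|x\phi'(x)/\phi(x)|=\log|(x^2-1)/(x^2+1)|$. Since $U$ is even, $2U(1)=\Lambda+U(2k)$, and $2U(i)=\Lambda$, we have
\[
f-\chi=g(\cdot,i)+g(\cdot,-i)-g(\cdot,1)-g(\cdot,-1).
\]
By (F2), the $L^q$ norm of $\cL^j(f-\chi)$ is $O_q(2^{-j})$. We now use Gordin's method \cite{Gordin}. The functions $h=\sum_{j\ge1}\cL^j(f-\chi)$ and $f_0=f-\chi+h-h\circ\phi$ lie in every $L^q$, and $\cL f_0=0$. By (F1), the $f_0\circ\phi^j$ are reverse martingale differences. Burkholder's inequality \cite{Burk} says that for $q\geq2$, the $L^q$ norm of a sum of $n$ such differences is $O_q(\sqrt n)$ times the largest $L^q$ norm of a term. Hence
\[
S_n(x)=\sum_{j<n}f(\phi^j(x))=\log\left|x\,\frac{(\phi^n)'(x)}{\phi^n(x)}\right|
\]
differs from $n\chi$ by $O_q(\sqrt n)$ in $L^q$. By Markov's inequality and \eqref{mass}, outside a set of measure $O_A(n^{-A})$ we have
\[
S_n(x)\ge n\chi/2,\qquad r_n\le|x|\le r_n^{-1},\qquad |x\pm1|\ge r_n.
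\]
The logarithmic derivative of $\phi^n$ is an integer combination of the functions $1/(x-z)$, for finite $z\in\phi^{-n-1}(\infty)$. So for such $x$, one of these $z$ satisfies $|x-z|\le|x|e^{-S_n(x)}\le r_n^4$. The ultrametric inequality shows that $z\in Z_n$. The last assertion follows because $r_n\to0$.
\end{proof}

\begin{definition}
For $M\ge1$, let $\cT(M)$ be the set of functions $\psi:\Berk\to[0,1]$ that can be written as a finite sum
\begin{equation}\label{test}
\psi=c+\sum_l a_l\,g(\cdot,\zeta_l),\qquad \sum_l a_l=0,\quad \sum_l|a_l|\le e^M,\quad \diam\zeta_l\ge e^{-M}.
\end{equation}
\end{definition}

By (F2) we have $c=\mu(\psi)$. The sums in \eqref{test} with $\sum a_l=0$ are exactly the continuous functions that are piecewise affine on a finite subtree and locally constant off it. The number $-a_l$ is the sum of the outgoing slopes at $\zeta_l$.

\begin{lemma}\label{closure}
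If $\psi\in\cT(M)$, then $\psi\circ\phi^j\in\cT(M+O(j))$. If $\psi_1,\dots,\psi_s\in\cT(M)$ and $f=c\pm\psi_1\pm\dots\pm\psi_s$, then $\max(0,\min(1,f))\in\cT(M+\log s)$.
\end{lemma}

\begin{proof}
By (F2), $g(\phi(x),\zeta)=\sum_{\phi(\zeta')=\zeta}g(x,\zeta')$, and $\diam\zeta'\gg\diam\zeta$ by (F4). This gives the first statement. For the second, $f$ and its truncations are piecewise affine on the convex hull of the points $\zeta_l$ involved, where all diameters are at least $e^{-M}$. Passing from $f$ to $\max(0,f)$ preserves the sum of the outgoing slopes where $f>0$, and makes it non-negative elsewhere. These sums add up to zero, so the sum of their absolute values does not increase. The same argument applies to $\min(1,f)$.
\end{proof}

Each $\sigma\in\Gal(\overline K_v/K_v)$ extends to an isometry of $\C_v$. Define its \emph{hole} to be the open set
\[
H_\sigma=\{x\in\C_v\smallsetminus\{0,\pm1\}: |\sigma x-x|\ge|x-1/x|\}.
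\]

\begin{lemma}\label{hole}
\begin{enumerate}
\item A classical point $x$ is fixed by $\sigma$ if and only if $\phi(x)$ is fixed by $\sigma$ and $x\notin H_\sigma$.
\item For each $M\ge1$ there are $\psi^\pm\in\cT(M)$ with $\psi^-\le\one_{H_\sigma}\le\psi^+$ at all classical points, and with $\mu(\psi^+-\psi^-)\ll_AM^{-A}$ for every $A>0$.
\item There is a sequence $\sigma\to1$ along which $\mu(H_\sigma)$ is positive and tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma$ fixes $\phi(x)$, then $\sigma x$ is $x$ or $1/x$. This gives (1).

For (2), let $z\in Z_n$. On the disc $|x-z|<r_n^3$, the function $|x-1/x|$ is constant and at least $r_n^2$, while $\sigma x-x$ differs from $\sigma z-z$ by less than $r_n^3$. So this disc either lies in $H_\sigma$ or misses it. Let $b_z$ equal $1$ for $|x-z|\le r_n^4$, equal $0$ for $|x-z|\ge r_n^3$, and be affine in $\log|x-z|$ in between. Its two break points have diameter at least $r_n^6$, so $b_z\in\cT(O(n))$. Put
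\[
\psi^-=\min\Bigl(1,\sum_{z\in Z_n\cap H_\sigma}b_z\Bigr),\qquad
\psi^+=\max\Bigl(0,1-\sum_{z\in Z_n\smallsetminus H_\sigma}b_z\Bigr).
\]
These bound $\one_{H_\sigma}$ as required, and they agree on the discs of Lemma~\ref{cover}. Since $\#Z_n\le2^{n+1}$, they lie in $\cT(O(n))$. Take $n$ to be a small multiple of $M$. For bounded $M$, take the constants $0$ and $1$ instead.

If $\sigma$ fixes $Z_n$ pointwise, then $\psi^-=0$ and $\mu(H_\sigma)\ll1/n$. So $\mu(H_\sigma)\to0$ as $\sigma\to1$. Take the sequence $\sigma_0^{j!}$, where $\sigma_0$ is a lift of Frobenius. It remains to prove positivity.

A point $w$ with $|w|=1$ has a preimage of absolute value $|k|$. Any preimage $w'$ of the latter satisfies $|w'|=|w'^2+1|=1$. Since
\[
\phi^2(x)=k^2(x+1/x)+x/(x^2+1),
\]
the map $x/(x^2+1)$ sends the residue class of $w'$ to that of $w$. Starting from $w_0=i$ we obtain units $w_0,w_1,\dots$ in the support of $\mu$. Their residue classes are distinct, because only $w_0$ satisfies $w^2+1\equiv0$. Each $\sigma$ in our sequence fixes only finitely many residue classes, so it moves the class of some $w_j$. That class lies in $H_\sigma$ and has positive measure.
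\end{proof}

Fix a backward orbit $(\beta_n)$ of $\alpha$. Choose a $K$-embedding $\omega:\overline K\to\overline K_v$ at random, according to Haar measure on $\Gal(\overline K/K)$, and put $x_n=\omega(\beta_n)$. Part (2) below adapts the argument of \cite{FRL}. The point is that its constant does not depend on the field $K(\beta_m)$.

\begin{proposition}\label{mix}
There is a constant $B\ge1$ such that the following hold for all $M\ge1$ and $\psi\in\cT(M)$.
\begin{enumerate}
\item If $j\ge BM$, then $|\cL^j\psi-\mu(\psi)|\le e^{-M}$ everywhere.
\item If $d_n-d_m\ge BM$, and $\cA$ is an event determined by $x_m$, then
\[
\bigl|\mathbf E[\one_\cA\,\psi(x_n)]-\Pr(\cA)\mu(\psi)\bigr|\le e^{-M}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A point of $\Berk$ at which $\phi$ has local degree $2$ is fixed by $x\mapsto1/x$. At such a point $|x|=1$, and hence $|\phi(x)|<1$. Therefore all local degrees of $\phi^2$ are at most $2$. With $\psi$ as in \eqref{test}, (F5) gives $-\log\diam\phi^j(\zeta_l)\ll2^{j/2}M$. By (F2),
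\[
|\cL^j\psi(y)-\mu(\psi)|=2^{-j}\Bigl|\sum_la_l\,g(y,\phi^j(\zeta_l))\Bigr|\ll Me^M2^{-j/2}.
\]

(2) Let $Y$ be the set of conjugates of $\beta_n$ over $K(\beta_m)$, and let $D=\#Y=2^{d_n-d_m}$. Given $x_m$, the point $x_n$ is uniformly distributed on $\omega(Y)$. For each place $w$ of $K$, let $g_w$ be the normalized Arakelov--Green function at $w$. Let $I_w$ be the mean, over $K$-embeddings $\omega:\overline K\to\overline K_w$, of
\[
D^{-2}\sum_{y\ne y'\in Y}g_w(\omega y,\omega y').
\]
The product formula gives
\[
\sum_w\frac{[K_w:\Q_w]}{[K:\Q]}\,I_w=D^{-2}\sum_{y\ne y'}\bigl(\hat h(y)+\hat h(y')\bigr)\le2^{1-n}\hat h(\alpha)\ll\frac1D.
\]
By Baker's theorem \cite[Theorem 1.1]{Baker}, any $D\ge2$ distinct points $z_l\in\PP^1(\C_w)$ satisfy $\sum_{l\ne l'}g_w(z_l,z_{l'})\ge-C_wD\log D$. Here $C_w$ depends only on $\phi$ and $w$, and may be taken to be $0$ at places of good reduction. Applying this at all $w\ne v$ bounds $I_v$ above by $O((\log D)/D)$.

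Put $r=e^{-M}D^{-1/\kappa}$, and let $\nu$ be the average of the point masses at $(\omega y)^r$ for $y\in Y$. For classical $z,z'$ we have $\psi(z^r)=\psi(z)$, since $r\le\diam\zeta_l$. By (F4) we also have
\[
g(z^r,z'^r)\le g(z,z')+O(1/D),\qquad g(z^r,z^r)\ll M+\log D.
\]
Hence $\mathbf E\langle\nu,\nu\rangle\ll(M+\log D)/D$. Let $a$ be the measure with mass $a_l$ at $\zeta_l$. Then $\langle\nu,a\rangle=\nu(\psi)-\mu(\psi)$, and $\langle a,a\rangle=\sum a_l\psi(\zeta_l)\le e^M$. By (F3) and the Cauchy--Schwarz inequality,
\[
\mathbf E\,|\nu(\psi)-\mu(\psi)|^2\ll e^M(M+\log D)/D .
\]
Since $\nu(\psi)$ is the conditional expectation of $\psi(x_n)$ given $x_m$, this proves (2) for large $B$.
\end{proof}

\section{Eventual stability for a non-integral multiplier}\label{stabsec}

In this section we prove Theorem~\ref{stable}. By Lemma~\ref{equiv}, it is enough to show that all large $n$ are active for our fixed backward orbit.

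Take $\sigma$ far along the sequence in Lemma~\ref{hole}(3), and put
\[
H=H_\sigma,\qquad \epsilon=\mu(H),\qquad N=\lfloor\epsilon^{-1/11}\rfloor,\qquad J=N^2,\qquad R=N^3 .
\]
All inequalities below are asserted for $\sigma$ sufficiently far along, so that $N$ is large. By Lemma~\ref{hole}(2) we may fix $\psi^\pm\in\cT(N)$ with $\psi^-\le\one_H\le\psi^+$ and $\mu(\psi^+-\psi^-)\le\epsilon^3$. We also have $e^{-N}\le\epsilon^3$.

Let $\tau\in\{1,2,\dots,\infty\}$ be the least $n\ge1$ with $x_n\in H$. By Lemma~\ref{hole}(1), we have $\tau>n$ if and only if $\sigma x_n=x_n$. It follows that
\begin{equation}\label{key}
\text{every finite value of $\tau$ is an active level.}
\end{equation}

Proposition~\ref{mix} gives
\begin{equation}\label{single}
\cL^j\psi^+\le2\epsilon\quad\text{if }j\ge J,\qquad\qquad \Pr(x_n\in H)\le2\epsilon\quad\text{if }d_n\ge J.
\end{equation}
By (F1), the first of these implies
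\begin{equation}\label{corr}
\mu\bigl(\psi^+\cdot(\psi^+\circ\phi^j)\bigr)\le3\epsilon^2\quad\text{if }j\ge J.
\end{equation}
The function $\max(0,\psi^++\psi^+\circ\phi^j-1)$ is at most the integrand in \eqref{corr}, and lies in $\cT(N+O(j))$. So Proposition~\ref{mix}(2) with $m=0$ gives
\begin{equation}\label{pair}
\Pr(x_n\in H,\ x_{n-j}\in H)\le4\epsilon^2\quad\text{if }J\le j\le2N^9\text{ and }d_n\ge N^{10}.
\end{equation}

We need two lower bounds as well. Let
\[
H'=\{x\in H:\phi^j(x)\notin H\text{ for }1\le j\le J\}.
\]

\begin{lemma}\label{entry}
There is $\theta\in\cT(O(N^2))$ with $\theta\le\one_{H'}$ at classical points and $\mu(\theta)\ge\epsilon/(4J)$.
\end{lemma}

\begin{proof}
Let $W=\lfloor1/\epsilon\rfloor$ and $X=\sum_{j<W}\one_H\circ\phi^j$. Then $\mu(X)=W\epsilon$, and \eqref{corr} gives
\[
\mu(X^2)\le(2J-1)W\epsilon+3W^2\epsilon^2\le(2J+2)W\epsilon.
\]
So $\mu\{X>0\}\ge W\epsilon/(2J+2)$ by Cauchy--Schwarz. If $X(x)>0$, consider the largest $j<W$ with $\phi^j(x)\in H$. Either $j\ge W-J$ or $\phi^j(x)\in H'$. Thus $\mu\{X>0\}\le J\epsilon+W\mu(H')$, and hence $\mu(H')\ge\epsilon/(3J)$. Now put
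\[
\theta=\max\Bigl(0,\psi^--\sum_{j=1}^J\psi^+\circ\phi^j\Bigr).
\]
Then $\theta\le\one_{H'}$ and $\mu(\theta)\ge\mu(H')-(J+1)\epsilon^3$. Lemma~\ref{closure} shows that $\theta\in\cT(O(N^2))$.
\end{proof}

\begin{lemma}\label{survive}
If $d_n\le4N^{10}$, then $\Pr(\tau>n)\ge1/2$.
\end{lemma}

\begin{proof}
For $d\ge B$, apply Lemma~\ref{hole}(2) and Proposition~\ref{mix}(2) with $M=d/B$. This gives $\Pr(x_{n(d)}\in H)\le\epsilon+O(d^{-2})$. Choose $d^*\geq B$, independent of $\sigma$, such that the error terms with $d>d^*$ have sum less than $1/4$. We may assume that $\sigma$ fixes all conjugates of $\beta_{n(d^*)}$, so that $\tau>n(d^*)$. By \eqref{key},
\[
\Pr(\tau\le n)\le\sum_{d^*<d\le d_n}\Pr(x_{n(d)}\in H)\le4N^{10}\epsilon+\frac14\le\frac12.\qedhere
\]
\end{proof}

We can now produce a long run of active levels.

\begin{proposition}\label{run}
Every $n$ with $2N^{10}\le d_n\le4N^{10}$ is active.
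\end{proposition}

\begin{proof}
For any $n$ with $N^{10}\le d_n\le4N^{10}$, put $m=n(d_n-R)$ and
\[
\cA_n=\{\tau>m,\ x_n\in H'\}.
\]
There are exactly $R$ active levels in $(m,n]$. Proposition~\ref{mix}(2), applied to $\theta$, and Lemma~\ref{survive} give
\begin{equation}\label{An}
\Pr(\cA_n)\ge\frac{\epsilon}{8J}-\epsilon^3\ge\frac{\epsilon}{10J}.
\end{equation}

We claim that each $d\in[N^{10},4N^{10}]$ equals $d_n$ for fewer than $N^6$ values of $n$. If not, take $N^6$ consecutive such values, the largest being $n'$. They have the same $m$, and their events $\cA_n$ all lie in $\{m<\tau\le n'\}$. By \eqref{key} and \eqref{single}, this last event has probability at most $2R\epsilon$. Two of the $\cA_n$ are disjoint if their indices differ by at most $J$, by the definition of $H'$. Otherwise their intersection has probability at most $4\epsilon^2$, by \eqref{pair}. Inclusion--exclusion now gives
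\[
N^6\frac{\epsilon}{10J}-2N^{12}\epsilon^2\le2R\epsilon .
\]
Thus $N^4/10\le2N^3+2N$, which is false. This proves the claim.

Now let $2N^{10}\le d_n\le4N^{10}$. By the claim, $n-m\le(R+1)N^6\le2N^9$. On $\cA_n$, either $\tau=n$ or $\tau$ is one of the at most $R$ active levels in $(m,n-J)$. By \eqref{An} and \eqref{pair},
\[
\Pr(\tau=n)\ge\frac{\epsilon}{10J}-4R\epsilon^2>0 .
\]
So $n$ is active by \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $n_0=n(3N^{10})$. Define a second random backward orbit $(y_n)$ as follows. For $n\le n_0$ put $y_n=x_n$. For $n>n_0$, let $y_n$ be one of the two preimages of $y_{n-1}$, counted with multiplicity, each chosen with probability $1/2$. By Proposition~\ref{run}, the sequences $(x_n)$ and $(y_n)$ have the same law up to time $n_0+N^{10}$. Let $\tau'$ be the least $n\geq1$ with $y_n\in H$, and put $s_n=\Pr(\tau'>n)$.

We first show by induction that
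\begin{equation}\label{decay}
s_n\ge(1-4\epsilon)s_{n-1}>0\qquad\text{for }n>n_0.
\end{equation}
For $n\le n_0+J$ this follows from \eqref{single} and Lemma~\ref{survive}. For larger $n$, the inductive hypothesis gives $s_{n-J}\le2s_{n-1}$. Conditioning on $y_{n-J}$ and using $\cL^J\psi^+\le2\epsilon$, we find
\[
s_{n-1}-s_n\le\Pr(\tau'>n-J,\ y_n\in H)\le2\epsilon s_{n-J}\le4\epsilon s_{n-1}.
\]
This proves \eqref{decay}.

Let $n\ge n_0+R$ and $m=n-R$. Proposition~\ref{mix}(1) gives $\cL^R\theta\ge\epsilon/(5J)$, and so
\[
\Pr(\tau'>m,\ y_n\in H')\ge\frac{\epsilon s_m}{5J}.
\]
On this event, either $\tau'=n$ or $m<\tau'<n-J$. Conditioning on $y_{n-J}$ again and using \eqref{decay},
\[
\Pr(m<\tau'<n-J,\ y_n\in H)\le2\epsilon(s_m-s_n)\le8R\epsilon^2s_m<\frac{\epsilon s_m}{5J}.
\]
Therefore $\Pr(\tau'=n)>0$ for all $n\ge n_0+R$.

Finally, we show by induction that every $n>n_0$ is active. This is known for $n\le n_0+N^{10}$. Let $n$ be larger, and suppose that $n_0+1,\dots,n-1$ are active. Then every possible value of $y_{n-1}$ is a conjugate of $\beta_{n-1}$ over $K$. Since $\Pr(\tau'=n)>0$, Lemma~\ref{hole}(1) shows that $\sigma$ fixes one of these conjugates and interchanges its two distinct preimages. Hence $\beta_n\notin K(\beta_{n-1})$.
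\end{proof}

\section{Special reductions and CM fields}\label{special}

We now take $\alpha=0$ and look for primes at which a local argument alone gives eventual stability. Part (1) below uses the fact that $\phi$ is a power map or a Latt\`es map for a few values of $k$. These values appear in \cite[Theorem 5.10]{JM}, and their behavior over finite fields was studied by Meyn \cite{Meyn}, Cohen \cite{Cohen}, and, by means of elliptic curves, Ugolini \cite{Ugolini}. Part (2) is an instance of the Eisenstein argument of \cite{JL}.

\begin{proposition}\label{local}
The pair $(\phi,0)$ is eventually stable if one of the following holds at some finite place of $K$:
\begin{enumerate}
\item $|k|=1$ and $|(4k^2-1)(4k^4+3k^2+1)|<1$;
\item $|2k|\le1<|k|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\beta_n)$ be a backward orbit of $0$. By Lemma~\ref{equiv}, we must show that $[K(\beta_n):K]\gg2^n$.

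(1) The map $\phi$ has good reduction, and we work over a sufficiently large finite extension $\F$ of the residue field. We first find a group $E$, either $\mathbb G_m$ or an elliptic curve, an endomorphism $\pi$ of $E$, and a map $u:E\to\PP^1$ of degree at most $2$, such that
\[
u\circ\pi=\phi\circ u,\qquad \ker\pi^n\text{ is cyclic of order }2^n\text{ for all }n.
\]
There are three cases, since $4k^4+3k^2+1=(2k^2+k+1)(2k^2-k+1)$.

If the characteristic is odd and $k=\pm1/2$, take $E=\mathbb G_m$, $\pi(z)=z^{\pm2}$, and $u(z)=(z+1)/(z-1)$.

If the characteristic is $2$, then $k=1$. Take the ordinary curve $E:y^2+xy=x^3+1$ and $u=x$, and let $\pi$ be the dual of the Frobenius over $\F_2$. The duplication formula $x(2P)=x(P)^2+x(P)^{-2}$ gives $x\circ\pi=x+1/x$. The kernels are as required because $E$ is ordinary.

In the remaining case the characteristic is odd, and $c=2k$ satisfies $c^2\pm c+2=0$. This implies $c^4\ne1$ and $\phi(c)=\phi(1/c)=\pm1/c$. Let $E$ be the genus one curve $y^2=(x^2-c^2)(x^2-c^{-2})$, and let $u=x$. We have
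\[
\phi(x)^2-c^2=k^2(x^2-1)^2/x^2,\qquad \phi(x)^2-c^{-2}=k^2y^2/x^2 .
\]
So $\pi(x,y)=(\phi(x),k^2(x^2-1)y/x^2)$ is a separable self-map of $E$ of degree $2$. We take one of its fixed points as origin. The four points with $y=0$ form a coset of $E[2]$, and each $\pi^n$ maps them onto the two points $(\pm1/c,0)$. Hence $\ker\pi^n$ does not contain $E[2]$, and is cyclic.

In each case $E(\overline\F)$ is a union of finite $\pi$-stable groups. It is therefore the direct sum of $\Gamma=\bigcup_n\ker\pi^n\cong\Q_2/\Z_2$ and the group of $\pi$-periodic points. Frobenius preserves both summands. It acts on $\Gamma$ by an element of $\Z_2^*$, which has infinite order because $\Gamma$ is infinite.

The reduction of $\beta_n$ is $u(P_n)$ for some $P_n\in E(\overline\F)$. (When $E=\mathbb G_m$, the omitted values $\pm1$ never map to $0$.) The point $\pi^n(P_n)$ is not periodic, because $0$ is not. So the component of $P_n$ in $\Gamma$ has order greater than $2^n$, and its Frobenius orbit has size $\gg2^n$. The same then holds for $P_n$ and for the reduction of $\beta_n$.

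(2) Let $\xi^2=k/(1-k)$, so that $|\xi|=1$. In the coordinate $w=k(x/\xi-1)$, the map $\phi$ becomes
\[
f(w)=\frac{w(w+2k-1)}{1+w/k},
\]
and $0$ becomes $-k$. We have $|f(w)|\le1$ if $|w|\le1$, and $|f(w)|=|w|^2$ if $1<|w|<|k|$, and $|f(w)|\ge|k|^2$ if $|w|\ge|k|$. By induction, the coordinate of $\beta_n$ has absolute value $|k|^{1/2^n}$. So $K(\xi,\beta_n)/K$ has a ramification index $\gg2^n$.
\end{proof}

\begin{definition}\label{excdef}
Put $t=k^{-2}$, $a=t-4$, and $b=t^2+3t+4$. We call $k$ \emph{exceptional} if, for every non-archimedean absolute value on $\overline\Q$, either $|a|=|b|=1$ or $|t|<|4|$.
\end{definition}

\begin{corollary}\label{nonexc}
If $k$ is not exceptional, then $(\phi,0)$ is eventually stable.
\end{corollary}

\begin{proof}
Take an absolute value for which both alternatives fail. Apply Theorem~\ref{stable} if $|t|>1$, Proposition~\ref{local}(1) if $|t|=1$, and Proposition~\ref{local}(2) if $|4|\le|t|<1$.
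\end{proof}

\begin{remark}
If $3ab=1$, then Theorem~\ref{stable} applies but Proposition~\ref{local} applies at no place. If $ab=-1$, that is, if $t^3-t^2-8t-15=0$, then $k$ is exceptional.
\end{remark}

\begin{proposition}\label{nocm}
If $k^2$ lies in a CM field, then $k$ is not exceptional.
\end{proposition}

\begin{proof}
Suppose that it is. Then $t$ is an algebraic integer, and $a$ and $b$ are units at odd primes. At a prime above $2$, either $|t|=|a|=|b|=1$, or $|t|<|4|$ and $|a|=|b|=|4|$. In particular, $4/a$ and $t/a=1+4/a$ are non-zero algebraic integers.

Complex conjugation is an automorphism of the CM field that commutes with all complex embeddings, and $\bar t$ satisfies the same conditions as $t$. Put $p=t\bar t$, $s=t+\bar t$, and
\[
X=\frac{(p-4)^2}{b\bar b}.
\]
This is integral at odd primes. At a prime above $2$, we have $|X|=|4|$ if exactly one of $t,\bar t$ is a unit, and $|X|=1$ otherwise. So $X$ is an algebraic integer different from $0$ and $2$.

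From $b\bar b=p^2+p+3ps+4s^2+12s+16$ we obtain
\begin{align}
16b\bar b-7(p-4)^2&=(3p+8s+12)^2,\label{id1}\\
b\bar b-(p-4)^2&=(s+3)(3p+4s).\label{id2}
\end{align}
By \eqref{id1}, all conjugates of $X$ lie in $[0,16/7]$. On this interval $|x(x-1)(x-2)|\le288/343<1$. Hence the algebraic integer $X(X-1)(X-2)$ is zero, and $X=1$.

By \eqref{id2}, either $s=-3$ or $3p+4s=0$. In the first case every conjugate of $a/4$ has real part $-11/8$. In the second, every conjugate of $a/t=1-4/t$ has real part $5/2$. So all conjugates of $4/a$, or all conjugates of $t/a$, have absolute value less than $1$. This is impossible for a non-zero algebraic integer.
\end{proof}

\section{Finite index and maximality results}\label{index}

The next theorem extends \cite[Theorem 5.3]{JM}, from which we take the use of Faltings' theorem on a curve of genus $3$. Eventual stability replaces irreducibility here, as it does in \cite{BT}. Write $(P_n,Q_n)$ for the $n$th iterate of $(X,Y)\mapsto(k(X^2+Y^2),XY)$.

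\begin{theorem}\label{finite}
Suppose that $\phi$ is not post-critically finite, that $\alpha\in K$ is strictly preperiodic, and that $(\phi,\alpha)$ is eventually stable. Then $[C_\infty:G_\infty]<\infty$.
\end{theorem}

\begin{proof}
If $\alpha=0$, restriction identifies the index two subgroup of $C_\infty$ that fixes $i$ with $\Aut(T_i)$ \cite[Proposition 4.1]{JM}. We may then replace $(K,0)$ by $(K(i),i)$. So assume that $\alpha\ne0$. By \eqref{basic} both critical points have infinite orbit. Hence the $c_n$ are distinct and $T_\alpha$ is a complete binary tree.

Take $m$ as in Lemma~\ref{equiv}(3), and put $V=\phi^{-m}(\alpha)$ and $L=K(V)$. Let $S$ be a finite set of primes of $L$ outside which $2$ and $k$ are units and the points of the finite set
\[
\{\pm\phi^j(\gamma):\gamma\in V,\ j\ge0\}\cup\{\infty\}
\]
have distinct reductions. Fix $\gamma\in V$.

We claim that for all large $n$ there is $\p\notin S$ with $v_\p(c_n-\gamma)$ positive and odd. The binary form $F=P_3-\gamma Q_3$ has degree $8$ and distinct roots. Let $(X,Y)=(P_{n-3}(1,1),Q_{n-3}(1,1))$. For $\p\notin S$, good reduction gives $v_\p(F(X,Y))=\max(0,v_\p(c_n-\gamma))$. If all these valuations are even, then $F(X,Y)$ lies in one of finitely many classes $\lambda L^{*2}$. In that case $c_{n-3}$ is the $x$-coordinate of an $L$-point on one of the genus $3$ curves $\lambda y^2=F(x,1)$. Faltings' theorem proves the claim.

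Fix such $n$ and $\p$. For $\gamma'\in V$, the multiplicity of a solution $x$ of $\phi^n(x)=\gamma'$ modulo $\p$ is $2^l$, where $l$ is the number of $j\in[0,n)$ with $\phi^j(x)\equiv\pm1$. If $\phi^j(x)\equiv\pm1$, then $\phi^j(\gamma')\equiv\pm c_n\equiv\pm\gamma$, and so $\phi^j(\gamma')=\pm\gamma$. The points of $V$ and their negatives all have the same positive preperiod, so $j=0$. Applying $\phi^m$ gives $\alpha=\pm\alpha$, so the sign is $+$. Thus the only multiple solution is the double solution $x=1$, for $\gamma'=\gamma$.

It follows that an inertia group above $\p$ fixes all of $\phi^{-m-n}(\alpha)$, except perhaps for the two points $z,1/z\in\phi^{-n}(\gamma)$ that reduce to $1$. The reduction of $\phi^{n-1}$ is unramified at $c_1$. By Hensel's lemma, $\phi(z)$ lies in $L_\p$, and $v_\p(\phi(z)-c_1)=v_\p(\gamma-c_n)$ is odd. By \eqref{basic}, the extension $L_\p(z)/L_\p$ is ramified. So inertia acts on level $m+n$ as the transposition of $z$ and $1/z$.

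The group $\Gal(\overline K/K(\gamma))$ is transitive on $\phi^{-n}(\gamma)$. Conjugating by it, and letting $\gamma$ vary, we obtain the transposition of every pair $\{x,1/x\}$ at level $m+n$. These transpositions generate the automorphisms of the first $m+n$ levels that are trivial on level $m+n-1$. Hence the index of the Galois group of the truncated tree is constant for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cm}]
Combine Theorem~\ref{finite} with Theorem~\ref{stable} in the first case, and with Corollary~\ref{nonexc} and Proposition~\ref{nocm} in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
For $n\ge2$, let
\[
\delta_n=kP_n(1,1)=\bigl(kQ_{n-1}(1,1)\bigr)^2(c_{n-1}^2+1).
\]
This is a positive integer and a sum of two squares. It is unchanged by $k\mapsto-k$, and it is odd when $k$ is odd. By \cite[Theorems 4.5, 4.6 and Lemma 5.2]{JM}, we have $G_\infty=C_\infty$ provided that each $\delta_n$ has odd valuation at some prime not dividing $2k$.

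Suppose instead that the squarefree part $e$ of some $\delta_n$ divides $2k$. Each odd prime $p\mid e$ divides $k$ and is $1$ modulo $4$. By quadratic reciprocity, the Jacobi symbol $\left(\frac pm\right)$ is $1$ for every odd positive $m\equiv\pm1\bmod k$.

If $k$ is odd, choose $m=|2k\pm1|$ with $m\equiv\pm3\bmod8$. Then $\left(\frac em\right)=1$. Modulo each prime factor of $m$ we have $c_j\equiv\pm1$ for all $j$. So $\left(\frac{\delta_n}m\right)=\left(\frac2m\right)=-1$, a contradiction.

If $k$ is even, we may assume that $k=2l$ with $l\equiv3\bmod4$. Take $m=2k^2+k+1\equiv7\bmod8$. Again $\left(\frac em\right)=1$. Modulo each prime factor of $m$ we have $c_1^2+1\equiv1/k$, and $c_j\equiv1/c_1$ for $j\ge2$. So
\[
\left(\frac{\delta_n}m\right)=\left(\frac km\right)=-\left(\frac{-l}m\right)=-\left(\frac m{|l|}\right)=-1,
\]
which is again a contradiction.
\end{proof}

\section{Prime divisors of orbits}

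The density theorem \cite[Theorem 6.2]{JM} assumes that $G_\infty=C_\infty$. Finite index is enough for its proof, so we obtain the following.

\begin{corollary}
Suppose that $\phi$ is not post-critically finite, and that either $1/k$ is not an algebraic integer or $k^2$ lies in a CM field. Let $z\in K$ be a point whose orbit avoids $0$. Then the primes $\p$ of $K$ with $v_\p(\phi^n(z))>0$ for some $n$ have density zero.
\end{corollary}

\begin{proof}
Take $\alpha=0$. By \cite[Theorem 6.1]{JM}, for each $n$ the upper density is at most the proportion of elements of $G_\infty$ that fix a vertex at level $n$. This is at most $[C_\infty:G_\infty]$ times the corresponding proportion in $C_\infty$. The latter proportion tends to zero, as shown in the proof of \cite[Theorem 6.2]{JM}.
\end{proof}

\end{document}
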